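\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Equivariant Reshetikhin--Turaev invariants]{Equivariant Reshetikhin--Turaev Invariants of Strongly Involutive Links}
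\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every simple Lie algebra and every colouring by dominant weights, we construct an invariant of strongly involutive links which reduces modulo $2$ to the Reshetikhin--Turaev invariant. For knots it is, after normalisation, a Laurent polynomial with integer coefficients. For the vector representation of $\fsl_N$ it recovers the polynomials of Couture and of Collari and Lisca. We show that in this theory Weyl characters are replaced by Macdonald polynomials with parameters $(q^2,-q^2)$, and we prove a cabling formula governed by the double affine Hecke algebra. As a consequence, at these parameters the DAHA--Jones polynomials of all root systems and weights extend from iterated torus knots to an invariant of all strongly invertible knots.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}

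The Jones polynomial is the first member of a large family. Reshetikhin and Turaev \cite{RT90} attach an invariant $J_\fg(L)$ to every simple Lie algebra $\fg$ and every link $L$ whose components are coloured by representations of $\fg$. Much of the structure of the subject, such as the Rosso--Jones formula for cables \cite{RJ93}, becomes visible only when all colours are considered together.

For links with a symmetry, only the beginning of such a family has been constructed. Let $\tau$ be the rotation of $S^3$ by $\pi$ about an unknotted axis. An oriented link is \emph{strongly involutive} if $\tau$ maps it to itself and reverses its orientation. Each component is then either \emph{invertible}, in which case it meets the axis twice, or exchanged with another component. Couture \cite{Co08} defined an equivariant Jones polynomial, which is the Euler characteristic of one of the Lobb--Watson refinements of Khovanov homology \cite{LW21}. Collari and Lisca \cite{CL26} recently extended it to equivariant $\fsl_N$ polynomials $P^e_N$, and assembled these into an equivariant HOMFLY--PT polynomial $P^e$. Answering a question of Couture, they showed that $P^e_N$ is congruent modulo $2$ to the ordinary $\fsl_N$ polynomial. Their construction uses a state sum for the vector representation of $\fsl_N$. It leaves open whether the other quantum invariants have equivariant counterparts, and what should replace the character theory behind them.

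A different deformation of the Reshetikhin--Turaev invariants comes from Macdonald polynomials. The refined Chern--Simons invariants of Aganagic and Shakirov \cite{AS15} and the DAHA--Jones polynomials of Cherednik \cite{Ch13} depend on an extra parameter $t$. They are defined by algebraic formulas for torus knots. These formulas have been extended to iterated torus knots \cite{CD16} and, in rank one, to surfaces of genus two \cite{ArS20}, but they do not apply to a general knot diagram.

The aim of this paper is to construct the whole equivariant family, and to show that it gives a topological meaning to one specialisation of the DAHA--Jones polynomials.

\subsection*{Main results}

Let $\fg$ be a complex simple Lie algebra with root system $R$, weight lattice $P$ and Weyl group $W$. Short roots have $(\al,\al)=2$, and $\rho$, $\rho^\vee$ are the half sums of the positive roots and coroots. Fix $d$ with $(P,P)\subset\frac1d\bbZ$, write $\ii=\sqrt{-1}$, and set
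\[
\bbK=\mathbb Q(\ii)(q^{1/d}),\qquad Q=q^2,\qquad
g(\mu)=\ii^{(\mu,2\rho^\vee)}q^{(\mu,2\rho)},\qquad
\vt_\la=q^{(\la,\la)}g(\la).
\]
Let $\cO\subset\bbK$ be the localisation of $\bbZ[\ii][q^{\pm1/d}]$ at the prime ideal $(1+\ii)$. \emph{Reduction modulo $2$} means passage to its residue field $\mathbb F_2(q^{1/d})$.

A \emph{colouring} of a strongly involutive link assigns a dominant weight to each component, exchanged components receiving the same weight. We consider such links up to Sakuma equivalence, that is, up to orientation-preserving diffeomorphisms commuting with $\tau$. The ordinary invariant $J_\fg$ is that of $U_q(\fg)$ at framing zero, normalised so that the unknot gives the quantum dimension.

\begin{thm}\label{t:main}
For every $\fg$ there is an invariant $J^e_\fg(L)\in\cO$ of coloured strongly involutive links with the following properties.
\begin{enumerate}
\item $J^e_\fg(L)\equiv J_\fg(L)$ modulo $2$.
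\item For every strongly invertible knot $K$ and every dominant weight $\la$,
\[
\widetilde J^e_\fg(K;\la):=J^e_\fg(K;\la)/J^e_\fg(\bigcirc;\la)\in\bbZ[q^{\pm1}].
\]
\item If $\fg=\fsl_N$ and all components carry the vector representation, of highest weight $\omega$, then
\[
J^e_\fg(L)=\vt_\omega^{\,2\,\mathrm{lk}(L)}\,P^e_N(L)\big|_{q\,\mapsto\,(\ii q)^{-1}},
\]
where $\mathrm{lk}(L)$ is the sum of the pairwise linking numbers.
\end{enumerate}
\end{thm}

The invariant is computed from half of a symmetric diagram. We evaluate this half in the quantum group $U_Q(\fg)$, and close it up along the axis by linear functionals. The main point is that there is a canonical choice of such functionals. They are the solutions of a single linear condition, Equation~\eqref{e:adm}, and \emph{every} simple module carries exactly one solution up to scale.

Next we identify the functions which take the place of Weyl characters. Let $P_\la\in\Lambda:=\bbK[P]^W$ be the monic Macdonald polynomial of $R$ with parameters
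\begin{equation}\label{e:params}
Q_\al=Q^{(\al,\al)/2},\qquad t_\al=-Q_\al .
\end{equation}
We refer to \eqref{e:params} as the specialisation $t=-Q$. Recall that $t=Q$ gives the Weyl characters. We regard $P_\la$ as a function on the torus $\mathrm{Hom}(P,\bbK^\times)$, which contains the points $g$ and $x_\la\colon\mu\mapsto g(\mu)Q^{(\la,\mu)}$.

\begin{thm}\label{t:hopf}
Let $H$ be the positive Hopf link with both components invertible. Then
\[
J^e_\fg(\bigcirc;\la)=P_\la(g),\qquad J^e_\fg(H;\la,\mu)=P_\la(g)\,P_\mu(x_\la).
\]
\end{thm}

For $p\in\Lambda$ and coprime integers $r,s$, the projective $SL_2(\bbZ)$-action on the double affine Hecke algebra turns multiplication by $p$ into an operator $p_{r,s}$ on $\Lambda$; see Section~\ref{s:cables}. The DAHA--Jones polynomial of the torus knot $T(r,s)$ is $((P_\la)_{r,s}1)(g)/P_\la(g)$. Our last result is an equivariant version of the Rosso--Jones formula.

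\begin{thm}\label{t:cable}
Let $K$ be a strongly invertible knot, and let $K_{r,s}$ be an invariant $(r,s)$-cable of $K$, where $r>0$ is the winding number. Write $(P_\la)_{r,-s}1=\sum_\mu c_\mu P_\mu$ at $t=-Q$. Then
\[
J^e_\fg(K_{r,s};\la)=\vt_\la^{-rs}\sum_\mu c_\mu\, J^e_\fg(K;\mu).
\]
For every root system and every dominant weight $\la$, the DAHA--Jones polynomial of an iterated torus knot at $t=-Q$ equals $\widetilde J^e_\fg$ of its mirror image, up to a power of $\vt_\la$.
\end{thm}

The mirror image only reflects the conventions of \cite{Ch13,CD16}.

\begin{rem}
Here is a check of Theorems~\ref{t:main} and~\ref{t:cable} against published values. In type $A_1$ the uncoloured DAHA--Jones polynomial of the trefoil is $1+Qt-Qt^2$ up to a monomial, and at $t=-Q$ this is $1-Q^2-Q^3$. The table in \cite{CL26} gives $v^{-2}-v^{-6}+v^{-8}$ for the normalised polynomial $P^e_2(v)$ of the negative trefoil. At $v=(\ii q)^{-1}$ this becomes $-Q(1-Q^2-Q^3)$.
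\end{rem}

Several ingredients have close antecedents. Our functionals come from a one-dimensional representation of Letzter's split coideal subalgebra \cite{Le03}. In type $A$ this is one of the non-classical representations classified by Iorgov and Klimyk \cite{IK05}, and characters of general coideal subalgebras are studied by Schl\"osser \cite{Sc26}. The functional at a crossing on the axis is a form of the $K$-matrix of Bao--Wang and Balagovi\'c--Kolb \cite{BW18,BK19}, although we construct it directly. The topological role of coideal subalgebras as line defects is developed in \cite{Ko20,CJR26}. Theorem~\ref{t:hopf} is analogous to Letzter's description of quantum zonal spherical functions \cite{Le04}, in which $t$ is a power of $q$. Deriving Macdonald duality from a link diagram is an idea of Etingof and Kirillov \cite{EK96}. For ordinary HOMFLY--PT polynomials, where $t=Q$, the counterpart of Theorem~\ref{t:cable} is due to Morton and Samuelson \cite{MS17}.

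\subsection*{Structure of the paper}

Section~\ref{s:adm} constructs the functionals. In Section~\ref{s:bracket} we define $J^e_\fg$ and prove its invariance. Section~\ref{s:main} proves Theorem~\ref{t:main}, and Sections~\ref{s:mac} and~\ref{s:cables} prove Theorems~\ref{t:hopf} and~\ref{t:cable}. One computation is deferred to Appendix~\ref{app}.

\section{Admissible functionals}\label{s:adm}

In this section we construct the functionals which will be placed on the axis. We first fix conventions, referring to \cite{Lu93} for standard facts on quantum groups.

Let $\al_i$ be the simple roots, and put $\mu_i=(\mu,\al_i^\vee)$, $q_i=q^{(\al_i,\al_i)/2}$ and $Q_i=q_i^2$. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of positive roots. We set $[n]_v=(v^n-v^{-n})/(v-v^{-1})$, and $\qb{n}{j}_v$ is the corresponding binomial coefficient.

A \emph{module} is a $P$-graded $U_Q(\fg)$-module over $\bbK$ in which $[E_i,F_i]$ acts on weight $\mu$ by $[\mu_i]_{Q_i}$. Modules are finite-dimensional, except when the Verma module $M_\la$ appears explicitly. The simple quotient of $M_\la$ is $V_\la$, with highest weight vector $v_\la$. Let $k_i$ act on weight $\mu$ by $q^{(\al_i,\mu)}$. We use the coproduct
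\[
\Delta(u)=u\ot k_i+k_i^{-1}\ot u\qquad(u=E_i,F_i).
\]
The braiding $c$ and its inverse satisfy, for $x\in X_\mu$ and $y\in Y_\nu$,
\begin{equation}\label{e:braid}
c^{\pm1}(x\ot y)\in Q^{\pm(\mu,\nu)}\,y\ot x+\sum_{\be>0}Y_{\nu\mp\be}\ot X_{\mu\pm\be}.
\end{equation}
They are the only module maps with this property. Indeed, a tensor product of two simple modules is generated by the product of a highest and a lowest weight vector, in either order.

A \emph{form} on a module is a nondegenerate symmetric bilinear form for which distinct weight spaces are orthogonal and $E_i$ is adjoint to $F_i$. We give $V_\la$ the form with $\langle v_\la,v_\la\rangle=1$, and tensor products the product form. A module with a form is an orthogonal sum of simple modules. By the uniqueness in \eqref{e:braid}, the adjoint of $c\colon X\ot Y\to Y\ot X$ is $c\colon Y\ot X\to X\ot Y$.

Let $\cA=\bbZ[q^{\pm1}]$. A \emph{lattice} in a module is a graded spanning $\cA$-submodule which is stable under the divided powers $E_i^{(n)}=E_i^n/[n]_{Q_i}!$ and $F_i^{(n)}$. Let $\cL_\la\subset V_\la$ be the lattice generated by $v_\la$. It is free, and it is also generated by its lowest weight space. Its dual $\cL_\la^\vee$ with respect to the form is again a lattice.

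\begin{defn}
A linear functional $\psi$ on a module $X$ is \emph{admissible} if
\begin{equation}\label{e:adm}
\psi(F_ix)=\psi(E_ix)+[\mu_i]_{q_i}\,\psi(x)\qquad\text{for all $i$, $\mu$ and $x\in X_\mu$.}
\end{equation}
\end{defn}

Note that the quantum integer in \eqref{e:adm} is taken at $q_i$, not at $Q_i$. The condition says that $\psi$ kills the image of
\[
b_i=F_i-E_i-\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},
\]
and $\Delta(b_i)=b_i\ot k_i+k_i^{-1}\ot b_i$. Hence tensor products of admissible functionals are admissible. So are their compositions with module maps.

\begin{lem}\label{l:div}
If $\psi$ is admissible and $x$ has weight $\mu$, then
\[
\psi(F_i^{(n)}x)=\sum_{j=0}^n\qb{\mu_i}{j}_{q_i}\psi(E_i^{(n-j)}x).
\]
\end{lem}

The proof is given in Appendix~\ref{app}. It does not use finite-dimensionality.

\begin{lem}\label{l:unique}
Let $\psi$ be admissible on $X\ot V_\la\ot Y$. Let $\mathcal X\subset X$ and $\mathcal Y\subset Y$ be lattices, let $I\subset\bbK$ be an $\cA$-submodule, and let $v$ generate the highest or the lowest weight space of $\cL_\la$. If $\psi(\mathcal X\ot v\ot\mathcal Y)\subset I$, then $\psi(\mathcal X\ot\cL_\la\ot\mathcal Y)\subset I$.

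In particular, $\psi$ is determined by its restriction to $X\ot v\ot Y$. This last statement also holds for a Verma module and its highest weight vector.
\end{lem}

\begin{proof}
Let $v$ have highest weight. We use downward induction on the weight of the middle factor. Each lower weight space of $\cL_\la$ is spanned by vectors $F_i^{(n)}z$ with $n\geq1$ and $z\in\cL_\la$. Apply Lemma~\ref{l:div} to $x\ot z\ot y$ and expand the coproducts. One term is a power of $q$ times $\psi(x\ot F_i^{(n)}z\ot y)$. In all other terms the middle factor has higher weight, so these terms lie in $I$.

The same induction works for Verma modules. The lowest weight case is symmetric, because \eqref{e:adm} is unchanged when $E_i$ and $F_i$ are exchanged and weights are negated.
\end{proof}

\begin{prop}\label{p:exist}
Let $\la$ be dominant.
\begin{enumerate}
\item There is a unique admissible functional $\phi_\la$ on $V_\la$ with $\phi_\la(v_\la)=1$.
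\item There is a unique admissible functional $\ka$ on $V_\la\ot V_\la$ with $\ka(v_\la\ot y)=q^{(\la,\la)}\langle v_\la,y\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{l:unique}. For existence, let $\cB$ be the algebra generated by the elements $B_i=(F_i-E_i)k_i^{-1}$. In the standard generators $E_i'=k_iE_i$, $F_i'=F_ik_i^{-1}$ and $K_i=k_i^2$ of $U_Q(\fg)$ we have $B_i=F_i'-Q_i^{-1}E_i'K_i^{-1}$. Thus $\cB$ is Letzter's split coideal subalgebra.

We recall its presentation from \cite[\S7]{Le03} and \cite[\S3]{BK15}, in factorised form. Put
\[
r_n=x^2-(Q_i^n+Q_i^{-n})xy+y^2+[n]_{Q_i}^2,
\]
and let $x$ and $y$ act as left and right multiplication by $B_i$. For each $j\ne i$ there is one defining relation. It says that $B_j$ is annihilated by
\[
x-y,\qquad r_1,\qquad (x-y)\,r_2,\qquad r_1r_3,
\]
according as $-(\al_j,\al_i^\vee)$ is $0$, $1$, $2$ or $3$. Both $x-y$ and $r_1$ vanish at $x=y=s_i:=(q_i-q_i^{-1})^{-1}$. Hence $B_i\mapsto s_i$ defines a one-dimensional $\cB$-module $\chi$.

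Since $\Delta(B_i)=B_i\ot1+k_i^{-2}\ot B_i$, every module $M$ gives a $\cB$-module $M\ot\chi$, on which $B_i$ acts by $B_i+s_ik_i^{-2}=s_i+b_ik_i^{-1}$. So the admissible functionals on $M$ are exactly the $\cB$-module maps $M\ot\chi\to\chi$.

The top-degree parts of the relations above are the quantum Serre relations. Therefore, if a set of words $F_{i_1}\cdots F_{i_n}$ is a basis of $U_Q^-$, the words $B_{i_1}\cdots B_{i_n}$ span $\cB$. In a Verma module tensored with $\chi$, such a word sends the highest weight vector $v$ to a nonzero multiple of $F_{i_1}\cdots F_{i_n}v$, plus terms of higher weight. So this $\cB$-module is free of rank one. The module $M_\la\ot Y$ has a filtration by $\dim Y$ Verma modules, and hence its admissible functionals form a space of dimension $\dim Y$. By Lemma~\ref{l:unique}, every functional on $v_\la\ot Y$ therefore extends to an admissible functional $\psi$ on $M_\la\ot Y$.

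The kernel of $M_\la\to V_\la$ is the sum of the Verma modules generated by $u_i=F_i^{(\la_i+1)}v_\la$. By Lemma~\ref{l:unique}, $\psi$ descends to $V_\la\ot Y$ as soon as $\psi(u_i\ot Y)=0$ for all $i$. For (1) take $Y$ trivial. Lemma~\ref{l:div} gives $\psi(u_i)=\qb{\la_i}{\la_i+1}_{q_i}=0$.

For (2) take $Y=V_\la$, fix $i$, and restrict to the $i$-th copy of quantum $\fsl_2$. Let $M'\subset M_\la$ and $S\subset V_\la$ be generated by $v_\la$ under this subalgebra. Since $\psi$ vanishes on $v_\la\ot S^\perp$, it vanishes on $M'\ot S^\perp$. The module $S\ot S$ has $\dim S$ simple summands. So by (1) for $\fsl_2$ and Lemma~\ref{l:unique}, every functional on $v_\la\ot S$ extends admissibly to $S\ot S$. By uniqueness, $\psi|_{M'\ot S}$ is the pull-back of such an extension, and so it kills $u_i\ot S$.
\end{proof}

We define the \emph{degree} of $X_\mu\ot Y_\nu$ to be $\nu-\mu$.

\begin{prop}\label{p:kappa}
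Let $X$ be a module with a form. For each sign there is a unique admissible functional $\ka^\pm_X$ on $X\ot X$ which vanishes in degree $\ga$ unless $\pm\ga\ge0$, and which satisfies
\[
\ka_X^\pm(x\ot y)=q^{\pm(\mu,\mu)}\langle x,y\rangle\qquad\text{for }x,y\in X_\mu.
\]
Moreover, $\ka_X^-\circ c=\ka_X^+$.
\end{prop}

\begin{proof}
By \eqref{e:braid}, composition with $c^{\pm1}$ interchanges the conditions for the two signs. So it is enough to treat the sign $+$. If $\psi$ is admissible on a tensor product, and $x,y$ have weights $\mu,\nu$, then
\begin{equation}\label{e:move}
q^{(\al_i,\nu)}\psi(F_ix\ot y)=q^{-(\al_i,\mu)}\psi(x\ot E_iy)+\cdots.
\end{equation}
The omitted terms are multiples of $\psi(x\ot y)$, $\psi(E_ix\ot y)$ and $\psi(x\ot F_iy)$. They have lower degree than the two displayed terms.

For $X=V_\la$, take the functional $\ka$ of Proposition~\ref{p:exist}. It has the required values on $v_\la\ot X$. Downward induction on the weight of the first factor, using \eqref{e:move}, shows that it has them everywhere. In degree zero one uses $(\mu,\mu)-(\al_i,\mu+\nu)=(\nu,\nu)$ for $\nu=\mu-\al_i$. For general $X$, choose an orthogonal decomposition into simple modules, rescale $\ka$ on each summand, and extend by zero on mixed products.

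For uniqueness, suppose that $\delta\ne0$ is admissible on $V_\la\ot Y$ and supported in degrees $>0$. Let $\ga$ be minimal among the degrees in which $\delta\ne0$. In degree $\ga$ the omitted terms of \eqref{e:move} vanish. Hence $\delta(v_\la\ot y)\ne0$ for some $y\in Y_{\la+\ga}$. Since $\ga>0$, there is an $i$ with $\ga_i>0$. Then $(\la+\ga)_i\ge\la_i+1$, so $y=E_i^{\la_i+1}y'$ for some weight vector $y'$. By \eqref{e:move}, $\delta(v_\la\ot y)$ is a multiple of $\delta(F_i^{\la_i+1}v_\la\ot y')=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:exchange}
Let $V$, $X$ and $Y$ be modules with forms, with $V$ simple, and let $\psi$ be admissible on $Y$. Then
\begin{align}
(\ka_V^\pm\ot\psi)(1\ot c^{\pm1})&=(\psi\ot\ka_V^\pm)(c^{\pm1}\ot1)&&\text{on }V\ot Y\ot V,\label{e:exchange}\\
\ka^\pm_{X\ot Y}&=(\ka_X^\pm\ot\ka_Y^\pm)(1\ot c^{\pm1}\ot1)&&\text{on }X\ot Y\ot X\ot Y.\label{e:fusion}
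\end{align}
\end{lem}

\begin{proof}
All four functionals are admissible. Let $v\in V$ have highest weight $\la$, and let $y\in Y_\nu$. The functionals $\ka_V^+(v\ot\cdot)$ and $\ka_V^-(\cdot\ot v)$ both are multiples of $\langle v,\cdot\rangle$. By \eqref{e:braid}, both sides of \eqref{e:exchange} take the value
\[
Q^{\pm(\la,\nu)}q^{\pm(\la,\la)}\langle v,x\rangle\,\psi(y)
\]
on $v\ot y\ot x$ for the sign $+$, and on $x\ot y\ot v$ for the sign $-$. So \eqref{e:exchange} follows from Lemma~\ref{l:unique}.

Now evaluate the right-hand side of \eqref{e:fusion}, with the sign $+$, on vectors of weights $\mu,\nu,\mu',\nu'$. The term of \eqref{e:braid} indexed by $\be\geq0$ contributes only if $\mu\le\mu'-\be$ and $\nu+\be\le\nu'$. Thus the functional is supported in degrees $\ge0$. In degree zero we must have $\be=0$, $\mu=\mu'$ and $\nu=\nu'$. The value is then the product form times
\[
q^{(\mu,\mu)}q^{(\nu,\nu)}Q^{(\mu,\nu)}=q^{(\mu+\nu,\mu+\nu)}.
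\]
So \eqref{e:fusion} follows from Proposition~\ref{p:kappa}. For the sign $-$, reverse the inequalities and the signs of $\be$ and of the exponents.
\end{proof}

Let $\xi_\la\in V_\la$ be the vector with $\langle\xi_\la,\cdot\rangle=\phi_\la$, and let $\xi_{\la,\mu}$ be its component of weight $\mu$. Define
\[
f_\la=\sum_\mu\langle\xi_{\la,\mu},\xi_{\la,\mu}\rangle\,e^\mu\in\bbK[P].
\]
A point $h$ of the torus acts on weight $\mu$ by $h(\mu)$, and $f_\la(h)=\langle\xi_\la,h\xi_\la\rangle$.

\begin{lem}\label{l:W}
The element $f_\la$ is $W$-invariant, with highest term $e^\la$. In particular the $f_\la$ form a basis of $\Lambda$, and $f_\la(g)=f_\la(g^{-1})$.
\end{lem}

\begin{proof}
Fix $i$, and split $V_\la$ orthogonally into strings with bases $F_i^{(j)}u$, $0\le j\le n$. Here $E_iu=0$, the vector $u$ has some weight $\mu$, and $n=\mu_i$. By Lemma~\ref{l:div}, this string contributes
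\[
\frac{\phi_\la(u)^2}{\langle u,u\rangle}\sum_{j=0}^n\qb{n}{j}_{q_i}^{2}\qb{n}{j}_{Q_i}^{-1}e^{\mu-j\al_i}
\]
to $f_\la$. This is invariant under the $i$-th simple reflection. Finally, the longest element of $W$ sends $g$ to $g^{-1}$.
\end{proof}

\section{The equivariant bracket and its invariance}\label{s:bracket}

In this section we define $J^e_\fg$ from a transvergent diagram with horizontal axis, and check the equivariant Reidemeister moves.

For a module $X$ with a form, let $X^*=\{x^*:x\in X\}$ be a copy of $X$ with the same form, with negated weights, and with the actions of $E_i$ and $F_i$ exchanged. Then $X^{**}=X$. The rule $(x\ot y)^*=y^*\ot x^*$ identifies the modules $(X\ot Y)^*$ and $Y^*\ot X^*$. If $\psi$ is admissible on $X$, then $\psi^*(x^*):=\psi(x)$ is admissible on $X^*$.

Let $(e_j)$ and $(e_j')$ be dual bases of $X$, and put
\[
\cup_X=\sum_j ge_j\ot(e_j')^*\in X\ot X^*,\qquad \cap_X(x\ot y^*)=\langle gx,y\rangle .
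\]
These are adjoint to each other, and they are module maps because $g(\al_i)=-Q_i$. They identify $X^*$ with the dual of $X$, and they are the duality maps for the pivotal element $g^2$. This element differs from the usual one by the central sign $(-1)^{(\mu,2\rho^\vee)}$; compare \cite{ST09}. So $c$, $\cup$ and $\cap$ define a Reshetikhin--Turaev functor on framed tangles, which we read from bottom to top. A strand of colour $\la$ carries $V_\la$ where it points up and $V_\la^*$ where it points down. Evaluation on $v_\la$ shows that a positive curl acts by $\vt_\la^2$.

Let $D$ be a coloured strongly involutive diagram. It meets the axis in fixed points and in crossings. The two strands of a crossing on the axis are exchanged by $\tau$. So they have the same colour and the same vertical direction, and they carry the same module $V$. The part of $D$ below the axis is a tangle. The functor sends it to a vector $u_D\in X_D$, where $X_D$ has one tensor factor for each fixed point and two for each crossing on the axis.

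\begin{defn}
Let $\psi_D$ be the functional on $X_D$ obtained by tensoring together $\phi_\la$ or $\phi_\la^*$ at each upward or downward fixed point of colour $\la$, and $\ka_V^\pm$ at each crossing of sign $\pm$ on the axis. We set
\[
\langle D\rangle^e=\psi_D(u_D),\qquad
J^e_\fg(D)=\langle D\rangle^e\prod_C\vt_{\la(C)}^{-w(C)},
\]
where $C$ runs over all components, $\la(C)$ is the colour and $w(C)$ is the self-writhe.
\end{defn}

The bracket is multiplicative under equivariant disjoint union. The lower half of a symmetric \emph{tangle} gives, in the same way, an admissible functional on the module at its lower end. Let $a\mapsto\bar a$ be the automorphism of $\bbK$ which inverts $q^{1/d}$ and $\ii$.

\begin{lem}\label{l:symm}
Rotating a symmetric tangle diagram by $\pi$ in the plane replaces its functional $\psi$ by $\psi^*$. In particular, this rotation preserves $\langle D\rangle^e$. Reflecting $D$ in a plane perpendicular to the axis replaces $\langle D\rangle^e$ by $\overline{\langle D\rangle^e}$.
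\end{lem}

\begin{proof}
The lower half of the rotated diagram is obtained from the original lower half by exchanging left and right, reversing all orientations, and keeping the signs of the crossings. The map $x_1\ot\cdots\ot x_n\mapsto x_n^*\ot\cdots\ot x_1^*$ has exactly this effect on the local pieces. It fixes $\cup_V$ and $\cap_V$. It carries $c$ to $c$ by the uniqueness in \eqref{e:braid}, and $\ka_V^\pm$ to $\ka_{V^*}^\pm$ by the uniqueness in Proposition~\ref{p:kappa}.

Let $x\mapsto\bar x$ be the semilinear involution of $V_\la$ which fixes $v_\la$ and commutes with all $E_i$ and $F_i$. Use the same map on $V_\la^*$. Then $x_1\ot\cdots\ot x_n\mapsto\bar x_n\ot\cdots\ot\bar x_1$ commutes with $E_i$ and $F_i$, and it preserves admissibility. It exchanges $\cup_V,\cap_V$ with $\cup_{V^*},\cap_{V^*}$, since $\bar g=g^{-1}$. By the same uniqueness statements, it exchanges $c$ with $c^{-1}$ and $\ka^+$ with $\ka^-$, and it fixes $\phi_\la$. This is the effect of the reflection.
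\end{proof}

\begin{thm}\label{t:invariance}
The element $J^e_\fg(D)$ depends only on the coloured strongly involutive link represented by $D$.
\end{thm}

\begin{proof}
Diagrams of equivariantly isotopic links are related by equivariant planar isotopies, the Lobb--Watson moves IR1--IR3, R1, R2, M1--M3, and the I-move, in which a fixed point passes through infinity \cite{LW21,BDMS26}. Sakuma equivalence adds the rotation of Lemma~\ref{l:symm}; see \cite[Proposition~2.4]{LW21}.

Planar isotopies and the moves IR1--IR3 act on the lower half as ordinary isotopies and Reidemeister moves. Only IR1 changes the bracket, by $\vt_\la^{\pm2}$, and this is cancelled by the writhe factor.

For the other moves, let $V$ be either $V_\la$ or $V_\la^*$, with its functional $\phi=\langle\xi,\cdot\rangle$. This treats all orientations at once. In both cases $g$ acts on the highest weight space by $g(\la)$ and on the lowest by $g(\la)^{-1}$.

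\smallskip\noindent\textbf{R1.} A curl on the axis, lying to the right or to the left of its strand, gives the admissible functional
\[
x\mapsto\ka_V^\pm(x\ot g\xi)\qquad\text{or}\qquad x\mapsto\ka_V^\pm(g^{-1}\xi\ot x).
\]
In the first case, take $x$ of highest weight for the sign $+$ and of lowest weight for the sign $-$. In the second case make the opposite choice. Then only degree zero contributes, and the value is $\vt_\la^{\pm1}\phi(x)$. By Lemma~\ref{l:unique} the functional is $\vt_\la^{\pm1}\phi$. This is again cancelled by the writhe factor.

\smallskip\noindent\textbf{R2.} This move cancels two adjacent crossings on the axis. We need
\[
(\ka_V^\pm\ot\ka_{V^*}^\mp)(x\ot\cup_V\ot y^*)=\cap_V(x\ot y^*).
\]
Both sides are admissible. So we may take $x$ of highest weight for the upper sign and of lowest weight for the lower sign. The left-hand side is then
\[
q^{\pm(\la,\la)}\ka^\mp_{V^*}((gx)^*\ot y^*)=\langle gx,y\rangle.
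\]

\smallskip\noindent\textbf{M1 and M2.} In M1 a fixed point passes a crossing on the axis, and its strand lies between the two strands of the crossing. This is \eqref{e:exchange}, with $\psi$ the functional of the fixed point. The move M2 replaces a crossing $\sigma^{\pm1}$ on the axis by $\sigma^{\pm1}\sigma^{\mp1}\sigma^{\pm1}$. This is the identity $\ka_V^\mp c^{\pm1}=\ka_V^\pm$.

\smallskip\noindent\textbf{M3.} Two crossings on the axis pass each other. The four strands lie at four distinct heights. They enter from below in the order $a_1,b_1,b_2,a_2$, where $\tau$ exchanges $a_1$ with $a_2$ and $b_1$ with $b_2$. Since $\tau$ reverses heights, one of the two pairs consists of the top strand and the bottom strand.

If this pair is $a_1,a_2$, the move is \eqref{e:exchange}, with $\psi$ the functional of the crossing of $b_1$ and $b_2$. Otherwise, recall that a braid whose strands lie at fixed distinct heights is determined by its permutation. So both lower halves can be isotoped to begin with the same braid, which reorders the strands as $b_1,a_1,a_2,b_2$. This reduces to the first case.

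\smallskip\noindent\textbf{The I-move.} This move replaces the right closure of a symmetric $(1,1)$-tangle by its left closure. The functional of the tangle is admissible, so it equals $a\phi$ for some $a\in\bbK$. The two closures have brackets $af_\la(g)$ and $af_\la(g^{-1})$, which agree by Lemma~\ref{l:W}.
\end{proof}

If the components carry integer framings $n(C)=n(\tau C)$, we write $\langle L\rangle^e=J^e_\fg(L)\prod_C\vt_{\la(C)}^{n(C)}$. For the blackboard framing this is the bracket of the diagram.

\section{Congruence, integrality and comparison with $P^e$}\label{s:main}

In this section we prove Theorem~\ref{t:main}. Its first two parts rest on the following lemma.

\begin{lem}\label{l:int}
We have $\phi_\la(\cL_\la)\subset\cA$, and $q^{\mp(\la,\la)}\ka^\pm_{V_\la}$ maps both $\cL_\la\ot\cL_\la^\vee$ and $\cL_\la^\vee\ot\cL_\la$ into $\cA$. The same holds for $V_\la^*$, with the lattices $\cL_\la^*$ and $(\cL_\la^\vee)^*$.
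\end{lem}

\begin{proof}
Apply Lemma~\ref{l:unique} to the factor $\cL_\la$. For $\ka^\pm$, choose between the highest and the lowest weight vector $v$ so that only degree zero contributes. The restriction of $q^{\mp(\la,\la)}\ka^\pm$ is then $\langle v,\cdot\rangle$, which is integral on $\cL_\la^\vee$. The last statement follows by applying $*$, as in Lemma~\ref{l:symm}.
\end{proof}

We also use the integrality of the $R$-matrix \cite{Lu93,Le00}: on $V_\la\ot V_\mu$, the maps $Q^{\mp(\la,\mu)}c^{\pm1}$ preserve tensor products of lattices.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
On each weight space of $V_\la$, our form is a power of $Q$ times a form for which the canonical basis is orthonormal modulo $Q^{-1}\bbZ[Q^{-1}]$ \cite[\S19.3]{Lu93}. So its determinant is a unit of $\cO$, and $\cO\cL_\la=\cO\cL_\la^\vee$. By Lemma~\ref{l:int}, all the local pieces of the bracket are defined over $\cO$. Hence $J^e_\fg(L)\in\cO$. We now reduce all modules and maps modulo $2$.

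For a self-adjoint endomorphism $Z$ of a module, put
\[
\zeta_Z(x)=\sqrt{\langle x,Zx\rangle}\in\mathbb F_2(q^{1/2d}).
\]
In characteristic $2$ this is linear in $x$, and $\zeta_{Z\ot Z'}=\zeta_Z\ot\zeta_{Z'}$. It is also admissible, since for $x$ of weight $\mu$ we have
\[
\zeta_Z(F_ix)^2-\zeta_Z(E_ix)^2=\langle x,Z[E_i,F_i]x\rangle=[\mu_i]_{Q_i}\,\zeta_Z(x)^2=\big([\mu_i]_{q_i}\,\zeta_Z(x)\big)^2 .
\]
The uniqueness argument of Lemma~\ref{l:unique} remains valid after reduction. Comparing values on $v_\la$ and on $v_\la\ot V_\la$, we obtain $\zeta_{\mathrm{id}}=\phi_\la$ and $\zeta_c=\ka^+$. Then $\zeta_{c^{-1}}=\zeta_c\circ c^{-1}=\ka^-$. Applying $*$ gives the same identities for $V_\la^*$.

Thus $\psi_D=\zeta_Z$, where $Z$ is the operator of the thin strip of $D$ around the axis. The upper half of $D$ gives the adjoint of the lower half. Therefore
\[
(\langle D\rangle^e)^2=\langle u_D,Zu_D\rangle
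\]
is the ordinary evaluation of the whole diagram in $U_Q(\fg)$, reduced modulo $2$. The sign in our pivotal element disappears under reduction. In characteristic $2$, this evaluation is the square of the evaluation in $U_q(\fg)$. The claim follows, because $\vt_\la$ reduces to the twist $q^{(\la,\la+2\rho)}$ of $U_q(\fg)$.
\end{proof}

In particular, $J^e_\fg(\bigcirc;\la)=f_\la(g)$ reduces to the quantum dimension of $V_\la$, whose leading coefficient is $1$. Hence
\begin{equation}\label{e:nonzero}
f_\la(g)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Move a fixed point to infinity, so that $K$ is the closure of an upward symmetric $(1,1)$-tangle, of writhe $w$ say. Its functional is $a\phi_\la$, and $\widetilde J^e_\fg(K;\la)=\vt_\la^{-w}a$. We compute $a$ by evaluating on $v_\la$.

The remaining fixed point cuts the tangle into an incoming arc and an outgoing arc, which are exchanged by $\tau$. Assign $\mathcal M=\cL_\la$ to the incoming arc and $\mathcal M=\cL_\la^\vee$ to the outgoing one. Give each strand of an arc the lattice $\mathcal M$ if it points up, and $(\mathcal M^\vee)^*$ if it points down. The two strands of a crossing on the axis lie on different arcs, so Lemma~\ref{l:int} applies there. It also applies at the fixed point. Indeed, the strand below the fixed point is either incoming and upward or outgoing and downward, so it carries $\cL_\la$ or $\cL_\la^*$.

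Hence each local piece of the lower half respects these lattices up to a scalar. The scalar is $g(\la)^{\pm1}$ for a cup or a cap, $q^{\pm(\la,\la)}$ for a crossing of sign $\pm$ on the axis, and $q^{\pm2(\la,\la)}$ for one off the axis. Note that $g(\la)^2$ is a unit of $\cA$. If the lower half has $n$ cups and caps, we get
\[
a\in g(\la)^n\,q^{w(\la,\la)}\cA,\qquad\text{so}\qquad \vt_\la^{-w}a\in g(\la)^{n-w}\cA.
\]
Each of these $n$ extrema contributes, together with its image under $\tau$, $\pm1$ to the rotation number of the tangle. By Whitney's formula the rotation number has the parity of the number of crossings. So $n\equiv w\pmod 2$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
The vector representation $V$ has an orthonormal basis $e_1,\dots,e_N$ with $F_ie_i=e_{i+1}$, and \eqref{e:adm} gives $\phi(e_j)=1$. Put $\sigma=Q^{1/N}c$, $\hat\ka^\pm=q^{\pm1/N}\ka_V^\pm$ and $\Phi=\phi\ot\phi$. We claim that
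\begin{equation}\label{e:hecke}
\sigma-\sigma^{-1}=Q-Q^{-1},\qquad
\Phi\sigma=\Phi+(q-q^{-1})\hat\ka^+,\qquad
\hat\ka^++\hat\ka^-=(q+q^{-1})\Phi .
\end{equation}
The first identity is the Hecke relation. The second need only be checked on $e_1\ot e_j$, where $\sigma(e_1\ot e_j)=Q^{\delta_{1j}}e_j\ot e_1$ and $\hat\ka^+(e_1\ot e_j)=q\delta_{1j}$. Composing it with $\sigma^{-1}$ gives $\Phi=\Phi\sigma^{-1}+(q-q^{-1})\hat\ka^-$. Adding these two equations gives the third identity.

Let $I(D)=\vt_\omega^{-w(D)}\langle D\rangle^e=\vt_\omega^{-2\,\mathrm{lk}(L)}J^e_\fg(L)$, where $w(D)$ is the total writhe. Put $v=(\ii q)^{-1}$. Then $q^{1/N}\vt_\omega=-\ii v^{-N}$, and \eqref{e:hecke} becomes
\begin{align*}
v^{2N}I(D_{--})-v^{-2N}I(D_{++})&=(v^2-v^{-2})\,I(D_{00}),\\
I(D_{\mathrm{clasp}})&=(v+v^{-1})v^N I(D_+)-v^{2N}I(D_0),\\
v^NI(D_-)-v^{-N}I(D_+)&=(v-v^{-1})\,I(D_0).
\end{align*}
Here double subscripts refer to a symmetric pair of crossings, single subscripts to a crossing on the axis, and $D_{\mathrm{clasp}}$ contains a positive full twist centred on the axis.

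The unknot has the value $\operatorname{tr}g=[N]_v$, and a symmetric pair of circles has the value $\operatorname{tr}g^2=[N]_{v^2}$. Moreover $I$ is multiplicative, and by Lemma~\ref{l:symm} mirroring acts by an involution which inverts $v$. By \cite[Theorem~5.13]{CL26}, a link invariant with values in an integral domain which has all these properties equals $P^e_N$ evaluated at $v$.
\end{proof}

\begin{rem}
The new family is strictly stronger than $P^e$. For any knot $K$, consider the sum $K\#K^r$ with the involution exchanging the summands. By definition, $\widetilde J^e_\fg(K\#K^r;\la)$ is the normalised invariant $J_\fg(K;\la)$ evaluated at $q^2$. On the other hand, $P^e(K\#K^r)$ depends only on the HOMFLY--PT polynomial of $K$ \cite[Proposition~6.1]{CL26}. The Conway and Kinoshita--Terasaka knots have the same HOMFLY--PT polynomial, but different coloured $\fsl_4$ invariants \cite{MC96}.
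\end{rem}

\section{The Hopf link and Macdonald polynomials}\label{s:mac}

In this section we show that $f_\la=P_\la$ and prove Theorem~\ref{t:hopf}. From now on we replace $\bbK$ by its algebraic closure. Let $\bbT=\mathrm{Hom}(P,\bbK^\times)$, and let $Q^\be\in\bbT$ be the point $\mu\mapsto Q^{(\be,\mu)}$. The points $x_\la=gQ^\la$, for $\la$ dominant, are Zariski dense in $\bbT$. By \eqref{e:nonzero} we may put $\hat f_\la=f_\la/f_\la(g)$.

\begin{lem}\label{l:hopf}
We have $J^e_\fg(H;\la,\mu)=f_\la(g)f_\mu(x_\la)$ and $\hat f_\mu(x_\la)=\hat f_\la(x_\mu)$. Moreover, $f_\la f_\mu$ is a linear combination of those $f_\nu$ for which $V_\nu$ occurs in $V_\la\ot V_\mu$.
\end{lem}

\begin{proof}
Draw $H$ as the closure of a full twist centred on the axis. The lower half has a single crossing, and
\[
J^e_\fg(H;\la,\mu)=\big\langle\xi_\mu\ot\xi_\la,\;c(g\xi_\la\ot g\xi_\mu)\big\rangle .
\]
This is symmetric in $\la$ and $\mu$, because $c$ is adjoint to $c$ and commutes with $g\ot g$. The functional $x\mapsto(\phi_\mu\ot\phi_\la)\,c(x\ot g\xi_\mu)$ comes from a symmetric tangle, so it is admissible. By \eqref{e:braid} its value on $v_\la$ is $f_\mu(x_\la)$, so it equals $f_\mu(x_\la)\phi_\la$. This proves the first two claims.

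Write $V_\la\ot V_\mu$ as an orthogonal sum of isometric copies of modules $V_{\nu_a}$. The admissible functional $\phi_\la\ot\phi_\mu$ restricts to $s_a\phi_{\nu_a}$ for some scalars $s_a$. So $\xi_\la\ot\xi_\mu=\sum_as_a\xi_{\nu_a}$, and
\begin{equation}\label{e:product}
f_\la f_\mu=\sum_as_a^2f_{\nu_a}.
\end{equation}
This proves the last claim.
\end{proof}

We recall what we need about Macdonald polynomials \cite{Ma00,Ch95}. The polynomials $P_\la$ are well defined at $t=-Q$, since their weight function is positive almost everywhere for $0<Q<1$. They have the form $e^\la$ plus terms $e^\mu$ with $\mu<\la$. Let $R_s$ be the set of short roots, with $R_s=R$ in the simply laced case, and put $(T_\be p)(x)=p(xQ^\be)$. The $P_\la$ are eigenfunctions of Macdonald's quasi-minuscule operator
\[
\cD_0=\sum_{\be\in R_s}\Phi_\be\,(T_\be-1),\qquad
\Phi_\be=\prod_{\al\in R}\ \prod_{0\le j<(\be,\al^\vee)}\frac{1-t_\al Q_\al^je^\al}{1-Q_\al^je^\al}.
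\]
We choose $t_\al^{1/2}=\ii q^{(\al,\al)/2}$. The point usually written $t^\rho$ is then $g$. By the evaluation formula, $P_\la(g)$ is a monomial times a ratio of products of factors $1\pm Q^n$ with $n>0$, so it is nonzero. The polynomials $\hat P_\la=P_\la/P_\la(g)$ satisfy the duality $\hat P_\mu(x_\la)=\hat P_\la(x_\mu)$.

\begin{prop}\label{p:mac}
For every dominant weight $\la$ we have $f_\la=P_\la$.
\end{prop}

\noindent\textbf{Outline of the proof.} Lemma~\ref{l:hopf} turns the product rule for the $f_\la$ into a difference equation. We locate the poles and zeros of its coefficients, and find that it is Macdonald's equation.

\begin{proof}
Let $m=\sum_{\be\in R_s}e^\be$, and define an operator $\cD$ on $\Lambda$ by
\[
\cD f_\mu=\big(m(x_\mu)-m(g)\big)f_\mu .
\]
Let $\theta$ be the highest short root. The weights of $V_\theta$ form the set $S=R_s\cup\{0\}$, so $f_\theta-m$ is a constant. By Lemma~\ref{l:hopf} we can write $m\hat f_\la=\sum_{\be\in S}a_\be(\la)\hat f_{\la+\be}$, where $a_\be(\la)=0$ whenever $\la+\be$ is not dominant. Evaluate this at $x_\mu$ and at $g$, subtract, and use the symmetry in Lemma~\ref{l:hopf}. We obtain
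\begin{equation}\label{e:diff}
(\cD p)(x_\la)=\sum_{\be\in R_s}a_\be(\la)\big(p(x_\la Q^\be)-p(x_\la)\big)
\end{equation}
for $p=\hat f_\mu$, and hence for all $p\in\Lambda$.

\smallskip\noindent\textbf{Step 1: rational coefficients.} Call $x\in\bbT$ \emph{separating} if the points $xQ^\be$, $\be\in S$, lie in distinct $W$-orbits. This is a nonempty open condition. At such a point the functionals $p\mapsto p(xQ^\be)-p(x)$, $\be\in R_s$, are linearly independent on $\Lambda$. So we can solve \eqref{e:diff} for the coefficients by Cramer's rule. Since the $x_\la$ are dense, there are unique rational functions $A_\be$ with
\[
\cD=\sum_{\be\in R_s}A_\be(T_\be-1).
\]
They are regular at separating points, and $A_\be(x_\la)=a_\be(\la)$ whenever $x_\la$ is separating. By uniqueness, $A_{w\be}=wA_\be$ for $w\in W$. For the same reason $A_\be$ is invariant under translation by the finite group $Z=\mathrm{Hom}(P/\bbZ R,\bbK^\times)$, which commutes with $\cD$.

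\smallskip\noindent\textbf{Step 2: poles.} Fix $\be\in R_s$, and choose any $p_\ga\in\Lambda$ for $\ga\in S\setminus\{\be\}$. Apply the map $\bbK[P]\ot\Lambda\to\bbK[P]$, $h\ot p\mapsto h\,\cD p$, to the product $\prod_\ga(1\ot p_\ga-T_\ga p_\ga\ot1)$. Only the term $T_\be$ survives, so
\[
A_\be\prod_{\ga}(T_\be p_\ga-T_\ga p_\ga)\in\bbK[P].
\]
Hence $A_\be\prod_\ga d_\ga\in\bbK[P]$, where $d_\ga$ is the greatest common divisor of all $T_\be p-T_\ga p$ with $p\in\Lambda$.

These functions vanish simultaneously where $xQ^\be=w(xQ^\ga)$ for some $w\in W$. This locus can contain a hypersurface only if $w$ is a reflection $s_\al$. The condition then reads
\[
e^\al(xQ^\ga)^{-(\mu,\al^\vee)}=Q^{(\be-\ga,\mu)}\qquad\text{for all }\mu\in P.
\]
It forces $\be-\ga=n\al$ for an integer $n$, and we choose the sign of $\al$ so that $n>0$. Put $j=(\be,\al^\vee)-n$. Since $|\ga|\le|\be|$, we have $0\le j<(\be,\al^\vee)$. For all $x\in\bbT$,
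\begin{equation}\label{e:ratio}
e^\mu\big(s_\al(xQ^\ga)\big)=e^\mu(xQ^\be)\,\big(Q_\al^je^\al(x)\big)^{-(\mu,\al^\vee)} .
\end{equation}
Some $\mu\in P$ has $(\mu,\al^\vee)=1$, so the hypersurface is $Q_\al^je^\al=1$. At a general point of it, $e^\al(xQ^\be)=Q_\al^n\neq1$ and $xQ^\be$ has trivial stabiliser in $W$. So $\Lambda$ contains local coordinates at $xQ^\be$, and \eqref{e:ratio} shows that $d_\ga$ vanishes only to first order. Thus $d_\ga=1-Q_\al^je^\al$ in this case, and $d_\ga=1$ if $\be-\ga$ is not a multiple of a root. The pair $(\al,j)$ determines $\ga$. Hence the denominator of $A_\be$ divides that of $\Phi_\be$.

\smallskip\noindent\textbf{Step 3: zeros.} Suppose that $0\le j<-(\be,\al_i^\vee)$. If $\la$ is dominant and $\la_i=j$, then $\la+\be$ is not dominant, so $a_\be(\la)=0$. The $Z$-translates of these points $x_\la$ are dense in the hypersurface $e^{\al_i}=t_{\al_i}Q_i^j$. Its general points are separating, by the computation in Step~2, because $t_{\al_i}Q_i^j=-Q_i^{j+1}$ is not a power of $Q$. So $A_\be$ vanishes on this hypersurface.

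Every root is conjugate under $W$ to some $-\al_i$. Hence $A_\be$ vanishes along every factor of the numerator of $\Phi_\be$. These factors are squarefree and pairwise coprime. We conclude that $A_\be=h_\be\Phi_\be$, with $h_\be\in\bbK[P]$ and $h_{w\be}=wh_\be$.

\smallskip\noindent\textbf{Step 4: the $h_\be$ are constant.} Order $P$ by a generic linear function which is positive on the simple roots, and expand rational functions in decreasing exponents. Each $\Phi_\be$ begins with a nonzero constant. Suppose that the $h_\be$ are not constant. The set of exponents occurring in them is $W$-invariant, so its largest element $\eta$ is positive. The coefficient of $e^{\la+\eta}$ in $\cD f_\la$ is then $\sum_\be c_\be(Q^{(\la,\be)}-1)$, where the $c_\be$ are independent of $\la$ and not all zero. This is nonzero for some dominant $\la$, contradicting $\cD f_\la\in\bbK f_\la$. Hence $\cD$ is a scalar multiple of $\cD_0$.

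\smallskip\noindent\textbf{Step 5: conclusion.} It follows that $P_\la$ is an eigenfunction of $\cD$. Also, $P_\la-f_\la$ is a combination of the $f_\mu$ with $\mu<\la$. We have
\[
m(x_\la)=\sum_{\be\in R_s}\pm Q^{(\la+\rho,\be)}.
\]
Suppose that these exponents are pairwise distinct. Then $m(x_\mu)=m(x_\la)$ forces $\mu$ to have the same set of exponents. Summing their squares gives $|\mu+\rho|=|\la+\rho|$, which is impossible for dominant $\mu<\la$. So $f_\la=P_\la$ for all such $\la$.

The corresponding points $x_\la$ are still dense in $\bbT$. At each of them, and for every dominant $\mu$,
\[
\hat f_\mu(x_\la)=\hat f_\la(x_\mu)=\hat P_\la(x_\mu)=\hat P_\mu(x_\la).
\]
Thus $\hat f_\mu=\hat P_\mu$. Since $f_\mu$ and $P_\mu$ are monic, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hopf}]
Combine $J^e_\fg(\bigcirc;\la)=f_\la(g)$ with Lemma~\ref{l:hopf} and Proposition~\ref{p:mac}.
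\end{proof}

\section{Cables and the double affine Hecke algebra}\label{s:cables}

In this section we establish a satellite formula and deduce Theorem~\ref{t:cable}. We extend the framed invariant $\langle L\rangle^e$ linearly, so that an invertible component may be coloured by any element of $\Lambda$. The colour $P_\la$ stands for the weight $\la$. Increasing the framing of such a component by one has the same effect as applying to its colour the operator
\[
\Theta\colon\Lambda\to\Lambda,\qquad \Theta P_\la=\vt_\la P_\la .
\]
The zero-framed Hopf link defines a symmetric bilinear form $\{\cdot,\cdot\}$ on $\Lambda$. By Theorem~\ref{t:hopf},
\begin{equation}\label{e:pairing}
\{P_\la,p\}=P_\la(g)\,p(x_\la).
\end{equation}
This form is nondegenerate, because the $x_\la$ are dense.

\medskip\noindent\textbf{Satellites.} Give $S^1\times D^2\subset\mathbb C^2$ the involution of complex conjugation. A \emph{pattern} is a framed coloured strongly involutive link in $S^1\times D^2$. A \emph{chart} for a framed invertible component $C$ is an equivariant identification of $S^1\times D^2$ with a tubular neighbourhood of $C$ which respects the orientations and the framing.

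\begin{lem}\label{l:satellite}
For each pattern $\Pi$ there is a unique $[\Pi]\in\Lambda$ with the following property. For every framed link $L$, every invertible component $C$ of $L$ and every chart, replacing $C$ by $\Pi$ has the same effect on $\langle L\rangle^e$ as colouring $C$ by $[\Pi]$. If $\Pi$ consists of two parallel invertible longitudes, coloured by $p$ and $p'$, then $[\Pi]=pp'$.
\end{lem}

\begin{proof}
Up to equivariant isotopy, a chart is determined by a labelling of the two fixed points of $C$ and an invariant normal vector field along $C$. At a fixed point this field is tangent to the axis. For the blackboard field of a diagram, an R1 move reverses its direction at one fixed point, and an IR1 move adds a full twist along each arc. So every chart is the blackboard chart of some diagram of $L$.

Draw $\Pi$ in the annulus, with blackboard framing, as two symmetric tangles joined by parallel strands. Let $X$ be the tensor product of the modules on these strands. The two tangles give admissible functionals $\psi_1$ and $\psi_2$ on $X$.

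In the satellite diagram, the $k$-th fixed point of $C$ contributes $\psi_k$ if it points up. It contributes $\psi_k^*$ if it points down, by Lemma~\ref{l:symm}. By \eqref{e:fusion}, a cabled crossing on the axis contributes $\ka_X^\pm$ or $\ka^\pm_{X^*}$. The other cabled crossings, cups and caps give the braidings and duality maps of $X$.

Write $X$ as an orthogonal sum of isometric copies of modules $V_{\nu_a}$. All the maps just listed, other than $\psi_1$ and $\psi_2$, are diagonal for this decomposition. The functional $\psi_k$ restricts to $s_{k,a}\phi_{\nu_a}$ for some scalars $s_{k,a}$. Hence
\[
[\Pi]=\sum_as_{1,a}s_{2,a}P_{\nu_a}
\]
has the required property. For two parallel longitudes, this is the product by \eqref{e:product}. Uniqueness follows from the nondegeneracy of \eqref{e:pairing}.
\end{proof}

Let $r>0$ and $s$ be coprime. Consider the pattern formed by the core, coloured by $p'$, and the curve $z\mapsto(z^r,z^s/2)$, $|z|=1$. We give this curve the colour $p$ and the framing of the torus which contains it. Denote the class of the pattern by $C_{r,s}(p)\,p'$. This defines an operator $C_{r,s}(p)$ on $\Lambda$.

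\begin{lem}\label{l:euclid}
The operators $C_{r,s}=C_{r,s}(p)$ satisfy, and are determined by, the following relations:
\[
C_{1,0}\,p'=pp',\qquad C_{r,s+r}=\Theta\, C_{r,s}\,\Theta^{-1},\qquad
\{C_{r,s}\,p',p''\}=\{p',C_{s,r}\,p''\}\quad(r,s>0).
\]
\end{lem}

\begin{proof}
The first relation is part of Lemma~\ref{l:satellite}. Composing a chart with the equivariant map $h(z,w)=(z,zw)$ increases its framing by one, so $[h\Pi]=\Theta[\Pi]$. The map $h$ takes the $(r,s)$-curve to the $(r,s+r)$-curve, and adds one to the framing of the core. This gives the second relation.

For the third, consider $S^3\subset\mathbb C^2$ with complex conjugation. Take the two coordinate circles, which form $H$, and the invariant $(r,s)$ torus knot between them. This knot is the $(r,s)$-curve around one circle and the $(s,r)$-curve around the other.

Finally, the second relation reduces $s$ modulo $r$, and the third exchanges $r$ and $s$. So the Euclidean algorithm reduces every pair to $(1,0)$.
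\end{proof}

\noindent\textbf{The double affine Hecke algebra.} We use the following facts from \cite[Chapter~3]{Ch05}; see also \cite{CD16}. The double affine Hecke algebra of $R$, with parameters $Q$ and $t$, acts on $\bbK[P]$ and contains the multiplication operators. It has automorphisms $\tau_+$ and $\tau_-$, which generate an action of the braid group on three strands. They lift the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It also has an anti-involution $\varphi$.

\begin{enumerate}
\item[(a)] For $p\in\Lambda$ and a braid $\ga$, the operator $\ga(p)$ preserves $\Lambda$. It depends only on the first column $(r,s)$ of the matrix of $\ga$, and we denote it by $p_{r,s}$.
\item[(b)] On $\Lambda$, the automorphism $\tau_-$ is conjugation by the diagonal operator with eigenvalues $Q^{-(\la,\la)/2}e^{-\la}(t^\rho)$ in the basis $P_\la$. In our notation, $p_{r,s+r}=\Theta^{-1}p_{r,s}\Theta$.
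\item[(c)] We have $\varphi\tau_\pm\varphi=\tau_\mp$ and $\varphi(p)=p_{0,-1}$. The operator $\varphi(p_{r,s})$ is adjoint to $p_{r,s}$ for the evaluation pairing, which on $\Lambda$ is given by \eqref{e:pairing}.
\end{enumerate}

The algebra and its action are defined over a ring of Laurent polynomials in $Q^{1/2d}$ and the $t_\al^{1/2}$. So these facts specialise to $t=-Q$.

\begin{proof}[Proof of Theorem~\ref{t:cable}]
We claim that $C_{r,s}(p)=p_{r,-s}$. It suffices to check the relations of Lemma~\ref{l:euclid} for the operators $p_{r,-s}$. The first is clear, and the second is (b).

For the third, let $\ga$ have first column $(r,-s)$. The matrix of $\varphi\ga\varphi$ is obtained from that of $\ga$ by exchanging the two coordinates. So it sends $(0,-1)$ to $(s,-r)$, and
\[
\varphi(p_{r,-s})=(\varphi\ga\varphi)(p_{0,-1})=p_{s,-r}.
\]
By (c), this is the third relation. The claim follows.

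Now give $K$ the framing zero. The colour $p'=1$ erases the core, and the torus framing of $K_{r,s}$ is $rs$. By Lemma~\ref{l:satellite},
\[
\vt_\la^{rs}J^e_\fg(K_{r,s};\la)=J^e_\fg\big(K;(P_\la)_{r,-s}1\big),
\]
which is the first statement.

For the second, start from the unknot and take cables with parameters $(r_1,-s_1),\dots,(r_n,-s_n)$, each with respect to the torus framing of the previous knot. The result is the mirror image of the iterated torus knot with Newton pairs $(r_k,s_k)$. Put
\[
p^{(n)}=P_\la,\qquad p^{(k-1)}=(p^{(k)})_{r_k,s_k}1 .
\]
Applying Lemma~\ref{l:satellite} repeatedly, we find that the framed invariant of this knot is $p^{(0)}(g)$. The quotient $p^{(0)}(g)/P_\la(g)$ is the definition of the DAHA--Jones polynomial in \cite{Ch13,CD16}. Passing to framing zero multiplies it by a power of $\vt_\la$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:div}}\label{app}

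We drop the index $i$, so that $\mu$ is an integer, and write $e_m=\psi(E^{(m)}x)$. Binomial coefficients are taken at $q$, and terms with a negative index are zero.

The case $n=0$ is trivial. Assume the formula for $n$ and for all weight vectors. Applying it to $Fx$ gives
\[
[n+1]_Q\,\psi(F^{(n+1)}x)=\sum_{m=0}^n\qb{\mu-2}{n-m}\psi(E^{(m)}Fx).
\]
We have $E^{(m)}Fx=FE^{(m)}x+[\mu+m-1]_QE^{(m-1)}x$. Together with \eqref{e:adm} this gives
\[
\psi(E^{(m)}Fx)=[m+1]_Q\,e_{m+1}+[\mu+2m]_q\,e_m+[\mu+m-1]_Q\,e_{m-1}.
\]
With $j=n+1-m$, the total coefficient of $e_m$ is therefore
\begin{equation}\label{e:coeff}
\qb{\mu-2}{j}[m]_Q+\qb{\mu-2}{j-1}[\mu+2m]_q+\qb{\mu-2}{j-2}[\mu+m]_Q .
\end{equation}
Multiply \eqref{e:coeff} by $Q-Q^{-1}$. The result is $Q^mN_+-Q^{-m}N_-$, where
\[
N_\pm=\qb{\mu-2}{j}+(q+q^{-1})\,q^{\pm\mu}\qb{\mu-2}{j-1}+q^{\pm2\mu}\qb{\mu-2}{j-2}.
\]
Two applications of the Pascal rule $q^{\pm j}\qb{\mu}{j}=\qb{\mu-1}{j}+q^{\pm\mu}\qb{\mu-1}{j-1}$ show that $N_\pm=Q^{\pm j}\qb{\mu}{j}$. So \eqref{e:coeff} equals $[n+1]_Q\qb{\mu}{j}$, which completes the induction. \qed

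\begin{thebibliography}{BDMS26}

\bibitem[AS15]{AS15} M.~Aganagic and S.~Shakirov, \emph{Knot homology and refined Chern--Simons index}, Comm. Math. Phys. 333 (2015).

\bibitem[ArS20]{ArS20} S.~Arthamonov and S.~Shakirov, \emph{Refined Chern--Simons theory in genus two}, J. Knot Theory Ramifications 29 (2020).

\bibitem[BK15]{BK15} M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory 19 (2015).

\bibitem[BK19]{BK19} M.~Balagovi\'c and S.~Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. 747 (2019).

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque 402 (2018).

\bibitem[BDMS26]{BDMS26} M.~Borodzik, I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Reidemeister and movie moves for involutive links}, arXiv:2604.26369.

\bibitem[CJR26]{CJR26} E.~Y.-Y.~Chen, D.~Jordan and I.~Romaidis, \emph{Skein theory, line defects, and quantum symmetric pairs}, arXiv:2609.18902.

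\bibitem[Ch95]{Ch95} I.~Cherednik, \emph{Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. 122 (1995).

\bibitem[Ch05]{Ch05} I.~Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[Ch13]{Ch13} I.~Cherednik, \emph{Jones polynomials of torus knots via DAHA}, Int. Math. Res. Not. (2013).

\bibitem[CD16]{CD16} I.~Cherednik and I.~Danilenko, \emph{DAHA and iterated torus knots}, Algebr. Geom. Topol. 16 (2016).

\bibitem[CL26]{CL26} C.~Collari and P.~Lisca, \emph{A polynomial invariant of strongly involutive links}, arXiv:2606.21471.

\bibitem[Co08]{Co08} O.~Couture, \emph{Strongly invertible links and divides}, Topology 47 (2008).

\bibitem[EK96]{EK96} P.~Etingof and A.~Kirillov, Jr., \emph{Representation-theoretic proof of the inner product and symmetry identities for Macdonald's polynomials}, Compositio Math. 102 (1996).

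\bibitem[IK05]{IK05} N.~Iorgov and A.~Klimyk, \emph{Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(\mathrm{so}_n)$}, Int. J. Math. Math. Sci. (2005).

\bibitem[Ko20]{Ko20} S.~Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[L\^e00]{Le00} T.~T.~Q.~L\^e, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. 102 (2000).

\bibitem[Le03]{Le03} G.~Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups 8 (2003).

\bibitem[Le04]{Le04} G.~Letzter, \emph{Quantum zonal spherical functions and Macdonald polynomials}, Adv. Math. 189 (2004).

\bibitem[LW21]{LW21} A.~Lobb and L.~Watson, \emph{A refinement of Khovanov homology}, Geom. Topol. 25 (2021).

\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

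\bibitem[Ma00]{Ma00} I.~G.~Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000).

\bibitem[MC96]{MC96} H.~R.~Morton and P.~R.~Cromwell, \emph{Distinguishing mutants by knot polynomials}, J. Knot Theory Ramifications 5 (1996).

\bibitem[MS17]{MS17} H.~R.~Morton and P.~Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. 166 (2017).

\bibitem[RT90]{RT90} N.~Reshetikhin and V.~Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990).

\bibitem[RJ93]{RJ93} M.~Rosso and V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem[Sc26]{Sc26} P.~Schl\"osser, \emph{Characters of quantum symmetric pairs}, arXiv:2608.25613.

\bibitem[ST09]{ST09} N.~Snyder and P.~Tingley, \emph{The half-twist for $U_q(\fg)$ representations}, Algebra Number Theory 3 (2009).

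\end{thebibliography}

\end{document}
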